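# The exact range of the Ruzhansky–Turunen characterisation, and sharp losses beyond it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruzhansky and Turunen characterised Hörmander's class of type $(1,0)$ on $\mathbb S^3$ by matrix-valued symbols. We find all types $(\rho,\delta)$, $\rho>0$, for which matrix symbols characterise Hörmander's class on a compact connected Lie group: the conditions are $\rho\ge\frac12$ and $\rho+\delta\ge1$. For $\rho<\frac12$ we compute sharp losses of derivatives. On $\mathbb S^3$ we obtain the exact loss in both directions between matrix symbols and scalar symbols in exponential coordinates, with transitions at $\rho=\frac12,\frac13,\frac15$. We also show that in the original theorem only the diagonal entries need to be estimated.

## 1. Introduction

Let $G$ be a compact connected Lie group of dimension $n\ge1$ with a bi-invariant metric, and let $n_+$ be the number of positive roots. An orthonormal basis $Y_1,\dots,Y_n$ identifies $\mathfrak g$ and $\mathfrak g^*$ with $\mathbb R^n$. Let $D_j$ be the corresponding left-invariant fields and $\mathcal L=\sum D_j^2$. For an irreducible unitary representation $\xi$ of dimension $d_\xi$, define $\langle\xi\rangle\ge1$ by $(1-\mathcal L)\xi=\langle\xi\rangle^2\xi$.

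A continuous operator $A$ on $C^\infty(G)$ has the form $Af(x)=\langle k_x,\,z\mapsto f(xz^{-1})\rangle$, with distributions $k_x$ depending smoothly on $x$. Its matrix symbol is $\sigma_A(x,\xi)=\widehat{k_x}(\xi)=\langle k_x,\xi^*\rangle$. Fix a strongly admissible family $q$: finitely many smooth functions whose only common zero is $e$ and whose differentials at $e$ have rank $n$. Put $\triangle^\alpha\hat k=\widehat{q^\alpha k}$.

Throughout, $m\in\mathbb R$, $0<\rho\le1$ and $0\le\delta\le1$. No relation between $\rho$ and $\delta$ is assumed, and we omit them from the notation. We compare three classes.

* $\Psi^m$ consists of the operators with $\|\triangle^\alpha D_x^\beta\sigma_A(x,\xi)\|_{op}\le C_{\alpha\beta}\langle\xi\rangle^{m-\rho|\alpha|+\delta|\beta|}$.
* $\Psi^m_{\rm loc}$ is Hörmander's class. The kernel is smooth off the diagonal, and in every chart each localisation $\chi_1A\chi_2$ has its symbol in $S^m_{\rho,\delta}(\mathbb R^n\times\mathbb R^n)$.
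* $\Psi^m_{\exp}$ consists of the operators whose kernel is smooth off the diagonal and whose scalar symbol $a(x,\eta)=\langle\chi k_x,e^{-i\eta\cdot\log}\rangle$ satisfies $|\partial_\eta^\alpha D_x^\beta a|\le C_{\alpha\beta}\langle\eta\rangle^{m-\rho|\alpha|+\delta|\beta|}$. Here $\chi$ is a cutoff with small support, equal to $1$ near $e$.

### Known results

Ruzhansky and Turunen [RT, Theorem 1.1] treated type $(1,0)$ on $\mathbb S^3=\mathrm{SU}(2)$. They proved that $A\in\Psi^m_{\rm loc}$ if and only if its kernel is smooth off the diagonal and the conjugates $A_u$ of $A$ by right translations satisfy
$$|\triangle^\alpha D_x^\beta\sigma_{A_u}(x,l)_{ij}|\le C_{\alpha\beta N}(1+|i-j|)^{-N}(1+l)^{m-|\alpha|}.\tag{1.1}$$
Ruzhansky, Turunen and Wirth [RTW] proved $\Psi^m=\Psi^m_{\rm loc}$ for type $(1,0)$ on every $G$.

The best result I know is due to Fischer [F1]: $\Psi^m=\Psi^m_{\rm loc}$ when $\rho>\delta$ and $\rho+\delta\ge1$. These conditions force $\rho>\frac12$. The classes $\Psi^m$ are used well outside this range; see [CYR] for recent work. For example, the sub-Laplacian parametrices in [RTW] have type $(\frac12,0)$.

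Scalar classes such as $\Psi^m_{\exp}$, and their relation to the local classes, go back to Taylor [T]. For $\rho>\frac12$, the action of such symbols in unitary representations was studied by Manchon [M] and by Nelson and Venkatesh [NV].

### Results

**Theorem A.**

1. $\Psi^m=\Psi^m_{\rm loc}$ if and only if $\rho\ge\frac12$ and $\rho+\delta\ge1$.
2. $\Psi^m\subset\Psi^{m+s}_{\rm loc}$ if and only if $\rho+\delta\ge1$ and $s\ge\frac n2(1-2\rho)_+$.

**Theorem B.** The following hold for every $\delta$.

1. If $\rho\ge\frac12$ or $G$ is abelian, then $\Psi^m=\Psi^m_{\exp}$. In all other cases neither class contains the other.
2. For $\rho\ge\frac13$, we have $\Psi^m\subset\Psi^{m+s}_{\exp}$ if and only if $s\ge n_+(1-2\rho)_+$.
3. On $\mathrm{SU}(2)$, for every $\rho\in(0,1]$,
$$\Psi^m\subset\Psi^{m+s}_{\exp}\iff s\ge(1-2\rho)_++\tfrac12(1-5\rho)_+,$$
$$\Psi^m_{\exp}\subset\Psi^{m+s}\iff s\ge\tfrac12(1-2\rho)_++\tfrac12(1-3\rho)_+.$$

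**Theorem C.** Let $\rho>\frac12$. Write each $\xi$ in an orthonormal basis of weight vectors for a fixed maximal torus. Then $A\in\Psi^m$ if and only if, uniformly in $x,u,\xi,i$,
$$\big|\big(\xi(u)^*\,\triangle^\alpha D_x^\beta\sigma_A(x,\xi)\,\xi(u)\big)_{ii}\big|\le C_{\alpha\beta}\langle\xi\rangle^{m-\rho|\alpha|+\delta|\beta|}.$$
Moreover, in the theorem of [RT] it suffices to assume (1.1) for $i=j$.

Theorem A adds to Fischer's range all types with $\delta\ge\rho\ge\frac12$, including $(\frac12,\frac12)$ and $(1,1)$, and shows that no further type can be added. The case $\rho>\frac12$ of B(1) is essentially a consequence of the earlier work, and the abelian case is standard. To my knowledge the endpoint $\rho=\frac12$, the failure below it, the sharp losses and Theorem C are new. Theorem C is new already for type $(1,0)$.

For general $G$, I do not determine the optimal losses between $\Psi$ and $\Psi_{\exp}$ beyond what Theorem B states. The proofs show that they are at most $\frac n2(1-2\rho)_+$.

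## 2. Reduction to a single scale

In this section $H$ and $H'$ are $n$-dimensional groups, each either compact as above or equal to $\mathbb R^n$. On $\mathbb R^n$ we take $\xi(x)=e^{i\eta\cdot x}$ and $q(x)=x$. Let $|x|$ be the distance to $e$ and $B_\varepsilon=\{|x|<\varepsilon\}$, where $\varepsilon\le\varepsilon_0$ and $\varepsilon_0$ is small and fixed.

A function $b$ is *$\varepsilon$-smooth* if $|D^\alpha b|\le C_\alpha\varepsilon^{-|\alpha|}$, with constants independent of the parameters on which $b$ depends. It is an *$\varepsilon$-bump* if it also has compact support in $B_\varepsilon$.

A *wave of frequency $\lambda$* is a function $w(x)=(\xi(x)u,v)$ with $\|u\|,\|v\|\le1$ and $\langle\xi\rangle=\lambda$. Then $\bar w$ and $\lambda^{-1}D_jw$ are waves of the same frequency. For a distribution $k$ put
$$\|k\|_m=\sup_\xi\langle\xi\rangle^{-m}\|\hat k(\xi)\|_{op}=\sup_w\lambda^{-m}|\langle k,w\rangle|.$$
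Let $\mathcal K^m(H)$ be the space of compactly supported $k$ for which all the seminorms $\|q^\alpha k\|_{m-\rho|\alpha|}$ are finite. Supports will always lie in a fixed compact set, so this is a Fréchet space.

Call a smooth family $k_x$ a *family of order $m$* if $D_x^\beta k_x$ is bounded in $\mathcal K^{m+\delta|\beta|}$ for each $\beta$. Thus $A\in\Psi^m$ exactly when its kernel is a family of order $m$. On $\mathbb R^n$ the same condition gives the usual symbol estimates.

We use the Fourier algebra [E], with norm $\|f\|_A=\sum d_\xi\operatorname{Tr}|\hat f(\xi)|$, or $(2\pi)^{-n}\|\hat f\|_{L^1}$ on $\mathbb R^n$. It satisfies
$$|\langle k,f\rangle|\le\|k\|_0\|f\|_A,\qquad\|fk\|_0\le\|f\|_A\|k\|_0.$$
For Hilbert-space-valued $a_1,a_2\in L^2(H)$,
$$\Big\|z\mapsto\int(a_1(yz),a_2(y))\,dy\Big\|_A\le\|a_1\|_{L^2}\|a_2\|_{L^2}.\tag{2.1}$$
Cauchy–Schwarz and Weyl's bound $\sum_{\langle\xi\rangle\le R}d_\xi^2\lesssim R^n$ give, for an $\varepsilon$-bump $b$,
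$$\|b\|_A\lesssim\varepsilon^{-n/2}\|(1-\varepsilon^2\mathcal L)^nb\|_{L^2}\lesssim1.\tag{2.2}$$

The first lemma is standard; compare [RTW, F1].

**Lemma 1.** Multiplication by a smooth function vanishing to order $I$ at $e$ maps $\mathcal K^m$ continuously to $\mathcal K^{m-\rho I}$. A differential operator of order $I$ maps $\mathcal K^m$ continuously to $\mathcal K^{m+I}$. In particular, a family of order $m$ is jointly smooth away from $e$.

*Proof.* Put $|\xi|=(\langle\xi\rangle^2-1)^{1/2}$. If $\zeta\subset\pi\otimes\xi$, the triangle inequality for $(\sum_j\|d\zeta(Y_j)v\|^2)^{1/2}$ gives $\big||\zeta|-|\xi|\big|\le|\pi|$. Decomposing tensor products therefore gives $\|wk\|_m\lesssim\lambda^{|m|}\|k\|_m$ for a wave $w$ of frequency $\lambda$. Expanding a smooth compactly supported $f$ into waves gives $\|fk\|_m\le C_f\|k\|_m$.

Near $e$ we have $q(\exp X)=a(X)X$ with $a(X)$ left invertible, and elsewhere $q\ne0$. So a function vanishing to order $I$ has the form $\sum_{|\alpha|=I}f_\alpha q^\alpha$ with smooth $f_\alpha$. This proves the first claim. The second follows from $\|D_jk\|_{m+1}\le\|k\|_m$ and $q^\alpha D_jk=D_j(q^\alpha k)-(D_jq^\alpha)k$. ∎

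**Lemma 2.** Fix $m\le0$, $\gamma>0$ and $I\ge1$. For large $\lambda$ put $\Lambda=\lambda^{1+\gamma}$ and $\varepsilon=\Lambda^{-\rho}$. Let $k$ be supported in $B_\varepsilon$, with $\|k\|_0\le1$. Then there is $k'$ supported in $B_{2\varepsilon}$ such that $\Lambda^mk'$ lies in a fixed bounded subset of $\mathcal K^m$ and
$$|\langle k-k',g\rangle|\lesssim\lambda^{-I}\quad\text{for all $\lambda^{-1}$-smooth }g.$$

*Proof.* Choose $\varphi\in C_c^\infty(\{|Y|<1\})$ with integral $1$ and vanishing moments of orders $1,\dots,K-1$. Define $\langle k',g\rangle=\langle k,Sg\rangle$, where
$$Sg(x)=\int g(x\exp(Y/\Lambda))\varphi(Y)\,dY.$$
Since $S$ commutes with right-invariant derivatives, Taylor's formula gives
$$|\langle k-k',g\rangle|\lesssim\|g-Sg\|_{C^{2n}}\lesssim\lambda^{2n-\gamma K}.$$
Take $K$ large.

The distribution $k'$ is the convolution of $k$ with $\Lambda^n$ times a $\Lambda^{-1}$-bump, so $\|D^\beta k'\|_0\lesssim\Lambda^{|\beta|}$. Also $q^\alpha k'=\varepsilon^{|\alpha|}bk'$ for a $3\varepsilon$-bump $b$. By Leibniz's rule and (2.2), $\|(1-\Lambda^{-2}\mathcal L)^j(q^\alpha k')\|_0\lesssim\varepsilon^{|\alpha|}$ for every $j$. Hence, for $j$ large,
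$$\Lambda^m\|\widehat{q^\alpha k'}(\xi)\|_{op}\lesssim\Lambda^{m-\rho|\alpha|}\max(1,\langle\xi\rangle/\Lambda)^{-2j}\le\langle\xi\rangle^{m-\rho|\alpha|}.\qquad∎$$

Let $\phi$ be a diffeomorphism between identity neighbourhoods of $H$ and $H'$, with $\phi(e)=e$. Write $\langle\phi_*k,f\rangle=\langle k,f\circ\phi\rangle$, and define
$$N_\phi(\lambda,\varepsilon)=\sup\{|\langle k,w\circ\phi\rangle|:\ \operatorname{supp}k\subset B_\varepsilon,\ \|k\|_0\le1,\ w\text{ a wave on $H'$ of frequency }\lambda\}.$$
Taking $k=\delta_e$ shows that $N_\phi\ge1$. Put
$$M_j=1+\lambda\varepsilon^j.$$
For a finite product $\Omega=\prod_{j\ge2}M_j^{a_j}$ with $a_j\ge0$, put $s_\Omega(\rho)=\sum a_j(1-j\rho)_+$.

We write $N_\phi\succeq\Omega$ if, for all $\rho'\in(0,\frac12)$ and $\gamma>0$, we have $N_\phi\gtrsim\lambda^{-\gamma}\Omega$ for $\varepsilon\asymp\lambda^{-\rho'}$ and an unbounded set of $\lambda$. All lower bounds below are proved in this regime. Inside $M_j$ we freely replace the frequency by a comparable quantity.

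**Proposition 3.**

(a) If $N_\phi\lesssim\Omega$, then $\phi_*:\mathcal K^m(H)\to\mathcal K^{m+s_\Omega(\rho)}(H')$ is continuous on distributions supported in $B_{\varepsilon_0/2}$.

(b) Suppose that $N_\phi\succeq\Omega$, and that $\|\phi_*k\|_{m+s}<\infty$ for every $k\in\mathcal K^m(H)$ supported in some fixed closed ball about $e$. Then $s\ge s_\Omega(\rho)$.

*Proof.* (a) Put $s=s_\Omega(\rho)$. Then $N_\phi\lesssim\lambda^s(1+\varepsilon\lambda^\rho)^K$ for some $K$. By Lemma 1 it suffices to prove, for every $m$, that $|\langle k,w\circ\phi\rangle|\lesssim\lambda^{m+s}$ on bounded subsets of $\mathcal K^m$.

Fix an integer $I>K/2$. Writing $w=\lambda^{-2j}(1-\mathcal L')^jw$, where $\mathcal L'$ is the Laplacian of $H'$, and moving the derivatives onto $k$, we may assume $m\ge2\rho I$.

Let $b$ be an $\varepsilon$-bump with $\varepsilon\gtrsim1/\lambda$, and let $0\le t\le2j$. The function $(1-\lambda^{-2}\mathcal L)^j(b\,w\circ\phi)$ is a sum of boundedly many functions of the same form as $b\,w\circ\phi$. Also $\|(1-\lambda^{-2}\mathcal L)^{-j}k\|_0\le\lambda^t\|k\|_t$. With (2.2) this gives
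$$|\langle k,b\,w\circ\phi\rangle|\lesssim\lambda^t\|k\|_t\,N_\phi(\lambda,\varepsilon).\tag{2.3}$$

Let $\varepsilon_i=2^{-i}\varepsilon_0$ for $0\le i\le i_0$, where $\varepsilon_{i_0}\asymp\lambda^{-\rho}$. On $B_{\varepsilon_0/2}$ write $1=\sum\psi_i$ with $\varepsilon_i$-bumps $\psi_i$ that vanish on $B_{\varepsilon_i/4}$ when $i<i_0$. By (2.3), the term $i=i_0$ contributes $O(\lambda^{m+s})$.

For $i<i_0$ write $\psi_i=\varepsilon_i^{-2I}|x|^{2I}b_i$ with a bump $b_i$. Apply (2.3) to $|x|^{2I}k$ with $t=m-2\rho I$. The contribution is $O(\lambda^{m+s}(\varepsilon_i\lambda^\rho)^{K-2I})$, and these terms sum to $O(\lambda^{m+s})$.

(b) We have $(1-\mathcal L')\phi_*k=\phi_*(Pk)$ for a second-order differential operator $P$. So the hypothesis for $m$ implies it for $m-2$, and we may assume $m\le0$. By the Banach–Steinhaus theorem, $\|\phi_*k\|_{m+s}$ is bounded on bounded sets. Lemma 2 now gives
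$$N_\phi(\lambda,\lambda^{-\rho(1+\gamma)})\lesssim\lambda^{s+\gamma|m|}+\lambda^{-1}.$$
Since $N_\phi\ge1$, we get $s\ge0$, which settles the case $\rho\ge\frac12$. If $\rho<\frac12$, we get $s+\gamma|m|\ge s_\Omega(\rho(1+\gamma))-\gamma$ for small $\gamma$. Let $\gamma\to0$. ∎

## 3. Estimates on general groups

The upper bounds come from factorising $w(\phi(y^{-1}x))$ as a Schur multiplier. This device is borrowed from local Fourier–Schur transference [PRS, CGPT].

**Lemma 4.** For every $\phi$ we have $N_\phi\lesssim M_2^{n/2}$, uniformly over compact smooth families of maps $\phi$. If $\phi$ is a local homomorphism, then $N_\phi\lesssim1$. For $\log:G\to\mathfrak g$,
$$N_{\log}\lesssim M_2^{n_+}M_3^{n/2-n_+}.$$

*Proof.* Let $w=(\xi(\cdot)u,v)$ and $c(x,y)=\phi(y)\phi(y^{-1}x)\phi(x)^{-1}$. Choose $\psi\in C_c^\infty(\{|X|<3\})$ equal to $1$ for $|X|\le2$. For $y\in B_\varepsilon$ put
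$$F_y(X)=\psi(X)\,\xi(c(\exp\varepsilon X,y))^{-1}\xi(\phi(y))v.$$
For $x=\exp\varepsilon X\in B_{2\varepsilon}$ we then have $w(\phi(y^{-1}x))=(\xi(\phi(x))u,F_y(X))$.

Suppose that $\|\partial^\alpha F_y\|\lesssim\prod R_j^{\alpha_j}$ for some $R_j\ge1$. Expand $F_y=\sum_{\nu\in\mathbb Z^n}F_{y,\nu}e^{i\nu\cdot X}$ and set $\omega_\nu=(1+\sum\nu_j^2/R_j^2)^n$. Define
$$a_1(x)=\big(\omega_\nu^{-1}e^{-i\nu\cdot X}\xi(\phi(x))u\big)_\nu\ \text{ on }B_{2\varepsilon},\qquad a_2(y)=(\omega_\nu F_{y,\nu})_\nu\ \text{ on }B_\varepsilon,$$
and extend both by zero. Then $\|a_1(x)\|^2\lesssim\prod R_j$, and $\|a_2(y)\|\lesssim1$ by Parseval. For $z\in B_\varepsilon$,
$$w(\phi(z))=|B_\varepsilon|^{-1}\int(a_1(yz),a_2(y))\,dy.$$
So (2.1) gives $N_\phi\lesssim\prod R_j^{1/2}$.

We have $c(e,e)=e$ and $dc(e,e)=0$. Hence all derivatives of positive order of $X\mapsto c(\exp\varepsilon X,y)$ are $O(\varepsilon^2)$. Since $\|d\xi(Y)\|\le\lambda|Y|$, we can take $R_j=M_2$. For a local homomorphism, $c\equiv e$ and we can take $R_j=1$.

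For $\phi=\log$ and $\xi(X)=e^{i\eta\cdot X}$, the Baker–Campbell–Hausdorff formula gives
$$\eta\cdot c(\exp X,\exp Y)=\tfrac12[\eta,X]\cdot Y+\eta\cdot c_3(X,Y),$$
where $c_3$ vanishes to third order at the origin. Choose orthonormal coordinates whose last $n-2n_+$ axes span a maximal abelian subalgebra containing $\eta$. The first term does not depend on these coordinates of $X$. So we can take $R_j=M_3$ for them, and $R_j=M_2$ for the others. ∎

For lower bounds we use oscillating kernels. Given a smooth real function $\Phi$ near $e\in G$, let $p=(D_j\Phi)_j$. Define $\tilde p$ in the same way with right-invariant fields.

**Lemma 5.** Let $h=\lambda^{-1/2}$. Let $b$ be $h$-smooth and supported near $e$, and let $U$ be the $h$-neighbourhood of its support. Suppose that for every $\zeta\in\mathbb R^n$ the sets $\{x\in U:|p(x)-\zeta|\le h\}$ and $\{x\in U:|\tilde p(x)-\zeta|\le h\}$ have measure at most $v_0$. Then $\|be^{-i\lambda\Phi}\|_0\lesssim v_0$.

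*Proof.* Take a maximal $h$-separated set $\{x_\nu\}$ in $\operatorname{supp}b$. Write $b=\sum b_\nu$, with $b_\nu$ $h$-smooth and supported within $2h$ of $x_\nu$. Put $f_\nu=b_\nu e^{-i\lambda\Phi}$ and $T_\nu=\int f_\nu(x)\xi(x)\,dx$. Then $\|T_\mu T_\nu^*\|\le\|F\|_{L^1}$, where
$$F(z)=\int f_\mu(zx)\overline{f_\nu(x)}\,dx$$
is supported in a ball of radius $4h$.

Substitute $x=x_\nu\exp(hX)$. The phase $\lambda(\Phi(zx)-\Phi(x))$ is the sum of a constant, the linear function $h^{-1}(p(x_\mu)-p(x_\nu))\cdot X$, and a function with uniformly bounded derivatives. Integration by parts gives
$$\|T_\mu T_\nu^*\|^{1/2}\lesssim h^n\big(1+|p(x_\mu)-p(x_\nu)|/h\big)^{-n-1}.$$
The balls of radius $h/2$ about the $x_\mu$ are disjoint, and $p$ is Lipschitz. So a cube of side $h$ contains $p(x_\mu)$ for $O(v_0h^{-n})$ indices $\mu$. Hence $\sum_\mu\|T_\mu T_\nu^*\|^{1/2}\lesssim v_0$.

The same argument with $\tilde p$ treats $T_\nu^*T_\mu$. The Cotlar–Stein lemma gives $\|\sum T_\nu\|\lesssim v_0$, uniformly in $\xi$. ∎

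We apply this twice. Let $b\ge0$ be an $\varepsilon$-bump with $\int b\asymp\varepsilon^n$ and $\varepsilon\ge h$. The pairing of $be^{-i\lambda\Phi}$ with $e^{i\lambda\Phi}$ is then $\asymp\varepsilon^n$.

First, let $\phi_0(\exp X)=X+|X|^2Y_1$ and $\Phi=Y_1\cdot\phi_0$. Both $dp(e)$ and $d\tilde p(e)$ have symmetric part twice the identity, so they are invertible. Thus $v_0\lesssim h^n$, and
$$N_{\phi_0}\succeq M_2^{n/2}.\tag{3.1}$$

Second, let $\Phi=\mu\cdot\log$, where $\mu$ is a regular unit vector with centraliser $\mathfrak t$. Then
$$p(\exp X)=\mu-\tfrac12[X,\mu]+O(|X|^2),\qquad\tilde p(x)=p(x^{-1}).\tag{3.2}$$
The $\mathfrak t^\perp$-component of $p$ (or of $\tilde p$) and the $\mathfrak t$-component of $X$ together form local coordinates. Hence, for every $\varepsilon$-bump $b$,
$$\|be^{-i\lambda\mu\cdot\log}\|_0\lesssim h^{2n_+}\varepsilon^{n-2n_+}\asymp\varepsilon^nM_2^{-n_+},\qquad\text{and so}\quad N_{\log}\succeq M_2^{n_+}.\tag{3.3}$$

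## 4. Proof of Theorem A, and reduction of Theorem B

Operators in all three classes have kernels that are smooth off the diagonal. So we may assume that $k_x$ is supported in a small ball. In a chart $\kappa$, put $\phi_x(z)=\kappa(x)-\kappa(xz^{-1})$. The local symbol of $\chi_1A\chi_2$ at $\kappa(x)$ is the Euclidean Fourier transform of
$$(\phi_x)_*\big(\chi_1(x)\chi_2(xz^{-1})k_x(z)\big).\tag{4.1}$$

**Sufficiency.** Assume $\rho+\delta\ge1$. For a coordinate derivative $\partial$ in $x$,
$$\partial\big((\phi_x)_*k_x\big)=(\phi_x)_*(\partial k_x+V_x^tk_x),\qquad V_x=(d\phi_x)^{-1}\partial\phi_x.$$
The vector field $V_x$ vanishes at $e$. By Lemma 1, its transpose raises the order by at most $1-\rho\le\delta$. Thus $\partial+V_x^t$ takes families of order $m$ to families of order $m+\delta$.

Iterate this identity, and then apply Proposition 3(a) and Lemma 4 once. It follows that $(\phi_x)_*$ takes families of order $m$ to families of order $m+\frac n2(1-2\rho)_+$. The same argument applies to $\phi_x^{-1}$, and locally in $x$ we may take the cutoffs in (4.1) equal to $1$ on the relevant set. Hence
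$$\Psi^m\subset\Psi^{m+s}_{\rm loc}\quad\text{and}\quad\Psi^m_{\rm loc}\subset\Psi^{m+s},\qquad s=\tfrac n2(1-2\rho)_+.$$

**Necessity.** Suppose $\Psi^m\subset\Psi^{m+s}_{\rm loc}$. We test this on convolution operators, with kernels $k\in\mathcal K^m(G)$ of small support, in the chart $\kappa(\exp X)=X-|X|^2Y_1$. Here $\phi_e=\phi_0$. So (3.1) and Proposition 3(b) give $s\ge\frac n2(1-2\rho)_+$.

Next put $g_t=\exp(-i\lambda Y_1\cdot\phi_{\exp tY_1})$ and $m_0=\min(m,0)$. The local symbol estimates and the Banach–Steinhaus theorem give, for each $I$,
$$|\langle k,\partial_t^Ig_t|_{t=0}\rangle|\lesssim\lambda^{m+s+\delta I}$$
uniformly on bounded subsets of $\mathcal K^{m_0}$. The function $\lambda^{-I}\partial_t^Ig_t|_{t=0}$ is $\lambda^{-1}$-smooth.

Apply Lemma 2 to the point mass at $z=\exp(\varepsilon Y_1/2)$, where $\varepsilon=\lambda^{-\rho(1+\gamma)}$. Since $Y_1\cdot\phi_{\exp tY_1}(z)=\varepsilon/2+\varepsilon^2/4-t\varepsilon$, we obtain
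$$(\lambda\varepsilon)^I\lesssim\lambda^{(1+\gamma)|m_0|+m+s+\delta I}+1.$$
Compare exponents, let $I\to\infty$, and then let $\gamma\to0$. This gives $1-\rho\le\delta$, which completes the proof of A(2). The necessity in A(1) is the case $s=0$. ∎

**Reduction of Theorem B.** The maps $\log$ and $\exp$ do not depend on $x$. So Proposition 3(a) applies to each $D_x^\beta k_x$ with no condition on $\delta$, while Proposition 3(b) applies through convolution operators.

Lemma 4 and (3.3) therefore prove B(2) and the equalities in B(1). They also show that $\Psi^m\not\subset\Psi^m_{\exp}$ when $n_+>0$ and $\rho<\frac12$. The rest of Theorem B follows from the next result.

**Proposition 6.** On $\mathrm{SU}(2)$,
$$N_{\log}\lesssim M_2M_5^{1/2},\quad N_{\log}\succeq M_2M_5^{1/2},\qquad N_{\exp}\lesssim(M_2M_3)^{1/2},\quad N_{\exp}\succeq(M_2M_3)^{1/2}.$$

This gives B(3) at once. For a non-abelian $G$, take the homomorphism $\iota:\mathrm{SU}(2)\to G$ of a positive root, and a regular dominant weight $\mu$. The representation of highest weight $j\mu$ has frequency $\asymp j$, and its restriction along $\iota$ contains a representation of spin $l\asymp j$. Push-forward by the linear injection $d\iota$ preserves the Euclidean norm $\|k\|_0$. Thus $N_{\exp}\succeq(M_2M_3)^{1/2}$ on $G$ as well. So $\Psi^m_{\exp}\not\subset\Psi^m$ for $\rho<\frac12$, which completes B(1).

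## 5. Proof of Proposition 6

Normalise the metric so that $[Y_1,Y_2]=Y_3$ and cyclically. Let $t^l$ be the representation of dimension $d_l=2l+1$, and put $J_a=-i\,dt^l(Y_a)$. In the standard basis,
$$J_3e_j=je_j,\qquad\|(J_1\pm iJ_2)e_j\|^2=(l\mp j)(l\pm j+1),\qquad\sum_aJ_a^2=l(l+1),$$
and $J_1\pm iJ_2$ shifts $j$ by $\pm1$. Write $X=(X',X_3)$ and $r=|X|$.

### 5.1. A cancellation

By rotation invariance, to estimate $N_{\log}$ we need only consider $e^{i\lambda\Phi}$ with $\Phi(\exp X)=X_3$. The left-trivialised differential of $\log$ is $\operatorname{ad}X/(1-e^{-\operatorname{ad}X})$. It fixes $X$. On $X^\perp$ it is a rotation through $r/2$ multiplied by $(r/2)/\sin(r/2)$. Therefore
$$p_3=1-\frac{|X'|^2}{r^2}\Big(1-\frac r2\cot\frac r2\Big)=1-|X'|^2\Big(\frac1{12}+\frac{r^2}{720}+\cdots\Big),$$
$$|p|^2=1+\frac{|X'|^2}{r^2}\Big(\frac{(r/2)^2}{\sin^2(r/2)}-1\Big)=1+|X'|^2\Big(\frac1{12}+\frac{r^2}{240}+\cdots\Big).$$
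The quadratic terms cancel in the sum:
$$W:=|p|^2+p_3-2=|X'|^2\Big(\frac{r^2}{360}+O(r^4)\Big),\tag{5.1}$$
where the bracket is analytic in $r^2$. This cancellation is the source of the threshold $\frac15$.

Consider the symmetric operator $P=-\lambda^{-1}\mathcal L-iD_3-2\lambda$. Each function $(t^l(x)e_j,v)$ is an eigenfunction of $P$, with eigenvalue
$$E_{lj}=l(l+1)/\lambda+j-2\lambda.$$
A direct computation gives
$$e^{-i\lambda\Phi}Pe^{i\lambda\Phi}=\lambda W+V,\qquad V=-\lambda^{-1}\mathcal L-i\sum_a(D_a\circ p_a+p_aD_a)-iD_3.\tag{5.2}$$
If $1/\lambda\le\tau\le1$, then $\tau V$ preserves $\tau$-smoothness. Since $W$ vanishes to fourth order, it follows that for $\lambda\varepsilon\ge1$,
$$(\varepsilon/M_5)P\ \text{ preserves the class of functions } be^{i\lambda\Phi}\text{ with $b$ a $2\varepsilon$-bump.}\tag{5.3}$$

### 5.2. The upper bound for $N_{\log}$

Lemma 4 suffices when $\lambda\varepsilon^3\le1$, so assume $\lambda\varepsilon^3\ge1$. Let $f=be^{i\lambda\Phi}$, where $b$ is a radial $2\varepsilon$-bump equal to $1$ on $B_\varepsilon$. This function is invariant under conjugation by $\exp(\mathbb RY_3)$. Hence
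$$f=\sum d_lc_{lj}t^l_{jj},\qquad\|f\|_A=\sum d_l|c_{lj}|.$$
Since $p_3-1=O(r^2)$, the operator $(\lambda\varepsilon^2)^{-1}(-iD_3-\lambda)$ also has property (5.3). By Plancherel's formula,
$$\sum d_l\,\omega_{lj}^2|c_{lj}|^2\lesssim\varepsilon^3,\qquad\omega_{lj}=1+\Big(\frac{j-\lambda}{\lambda\varepsilon^2}\Big)^2+\Big(\frac{\varepsilon E_{lj}}{M_5}\Big)^2.$$

Let $t\ge1$. The condition $\omega_{lj}\le t^2$ allows $O(t\lambda\varepsilon^2)$ values of $j$. For each of them it confines $l(l+1)$ to an interval of length $2t\lambda M_5/\varepsilon$, and it forces $l\lesssim t\lambda$. The sum of $d_l$ over these $l$ is thus $O(t\lambda M_5/\varepsilon)$.

Summing over dyadic $t$ gives $\sum d_l\omega_{lj}^{-2}\lesssim\lambda^2\varepsilon M_5$. By Cauchy–Schwarz, $\|f\|_A\lesssim\lambda\varepsilon^2M_5^{1/2}$, as required.

### 5.3. The lower bound for $N_{\log}$

**Lemma 7.** Let $\varepsilon\asymp\lambda^{-\rho'}$ with $0<\rho'<\frac12$ and $\lambda$ large. Let $b$ be a real $\varepsilon$-bump supported where $X_3\ge\varepsilon/4$ and $|X'|\ge\varepsilon/4$. Put $T=\int be^{-i\lambda\Phi}t^l\,dx$. For every $\gamma>0$, uniformly in $l$ and $j$,
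$$\|T\|_{op}\lesssim\frac{\varepsilon^3}{M_2},\qquad\|Te_j\|\lesssim\frac{\lambda^\gamma\varepsilon^3}{M_2M_5^{1/2}},\qquad\|T\|_{HS}^2\lesssim\frac{\lambda^{3\gamma}\varepsilon^5}{M_2^2}.$$

*Proof.* The first bound is (3.3). It implies the second when $\lambda\varepsilon^5\le\lambda^{2\gamma}$. Otherwise put
$$\tau=\lambda^\gamma(\lambda\varepsilon^3)^{-1/2}\in[h,\varepsilon],\qquad Q=\lambda\varepsilon^3\tau,\qquad y=(\lambda W-E_{lj})/Q.$$
On $B_\varepsilon$ we have $|D^\alpha y|\lesssim\tau^{-|\alpha|}$ for $\alpha\ne0$. So we can split $b=b_0+b_1$ into $\tau$-smooth functions, supported in $\operatorname{supp}b\cap\{|y|\le2\}$ and $\operatorname{supp}b\cap\{|y|\ge1\}$ respectively.

Let $g=(t^l(\cdot)e_j,v)$ with $\|v\|=1$, so that $(Te_j,v)=(g,be^{i\lambda\Phi})_{L^2}$. Since $(P-E_{lj})g=0$, (5.2) gives
$$(g,b_1e^{i\lambda\Phi})_{L^2}=-\big(g,e^{i\lambda\Phi}\,V(b_1/(Qy))\big)_{L^2}.$$
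The new amplitude is $(Q\tau)^{-1}=\lambda^{-2\gamma}$ times a $\tau$-smooth function with no larger support. By iteration, the contribution of $b_1$ is $O(\lambda^{-I})$ for every $I$.

We estimate the contribution of $b_0$ by Lemma 5. On the $h$-neighbourhood $U$ of its support, $|W-E_{lj}/\lambda|\lesssim\varepsilon^3\tau$. By (5.1), $|\nabla W|\lesssim\varepsilon^3$ where $r\lesssim\varepsilon$, and $\partial_3W\gtrsim\varepsilon^3$ where in addition $X_3,|X'|\ge\varepsilon/8$. Thus any two points $X,Z$ of $U$ satisfy
$$|X_3-Z_3|\lesssim\tau+|X'-Z'|.$$
If their values of $p$ (or of $\tilde p$) differ by at most $2h$, then (3.2) gives $|X'-Z'|\lesssim h+\varepsilon|X_3-Z_3|$. Since $\varepsilon$ is small, it follows that $|X_3-Z_3|\lesssim\tau$. Using the coordinates $(p_1,p_2,X_3)$, or $(\tilde p_1,\tilde p_2,X_3)$, we obtain
$$v_0\lesssim h^2\tau\asymp\lambda^\gamma\varepsilon^3M_2^{-1}M_5^{-1/2}.$$
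This proves the second bound.

Finally, (5.3) gives $\|Te_j\|\lesssim(1+\varepsilon|E_{lj}|/M_5)^{-I}$ for every $I$. For fixed $l$ the numbers $E_{lj}$ are $1$-separated. So the columns with $|E_{lj}|>\lambda^\gamma M_5/\varepsilon$ contribute less than any power of $\lambda^{-1}$ to $\|T\|_{HS}^2$. There are $O(\lambda^\gamma M_5/\varepsilon)$ other columns, and the second bound applied to them gives the third. ∎

Now take $b\ge0$ as in Lemma 7, invariant under rotations about the third axis and with $\int b\asymp\varepsilon^3$. Then $T$ is diagonal for every $l$. So the second bound gives $\|be^{-i\lambda\Phi}\|_0\lesssim\lambda^\gamma\varepsilon^3M_2^{-1}M_5^{-1/2}$. Pairing with $e^{i\lambda\Phi}$ yields $N_{\log}\succeq M_2M_5^{1/2}$.

### 5.4. The upper bound for $N_{\exp}$

The waves are now coefficients of $t^l$, and $\lambda\asymp l$. Put $L=l\varepsilon^2$. By Lemma 4 we may assume $L\ge1$.

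We first show that such waves satisfy
$$\int_{B_{2\varepsilon}}|w|^2\lesssim\varepsilon/l.\tag{5.4}$$
This is a case of Sogge's small-ball estimate [S]; here is a direct proof. Take an even $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-4,4]$. After compression to $B_{2\varepsilon}$, the $t^l$-isotypic projection agrees with convolution by $d_l\psi(r/\varepsilon)\operatorname{Tr}t^l$. By Weyl's formulas, the eigenvalue of this convolution on $t^{l'}$ is
$$\frac{\varepsilon d_l}{4\pi d_{l'}}\Big[\hat\psi\big(\tfrac\varepsilon2(d_l-d_{l'})\big)-\hat\psi\big(\tfrac\varepsilon2(d_l+d_{l'})\big)\Big].$$
This is clearly $O(\varepsilon)$ if $d_{l'}\ge d_l/2$. It is also $O(\varepsilon)$ otherwise, by the mean value theorem and the decay of $\hat\psi'$. Since $\|w\|_{L^2}^2\le1/d_l$, (5.4) follows.

Let $\Pi_R$ be the projection onto $\operatorname{span}\{e_j:l-j\le R\}$, and put
$$Z_1=\frac{J_1}{l\varepsilon},\qquad Z_2=\frac{J_2}{l\varepsilon},\qquad Z_3=\frac{J_3-l}{L},\qquad\Theta=1-Z_3\ge1.$$
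Each fixed word in the $Z_a$ is uniformly bounded on the range of $\Pi_L$. For $u$ in this range, let $\mathcal F_u$ be the class of sums of boundedly many functions
$$b(X)\,e^{-ilX_3}\,t^l(\exp X)Zu,$$
where $b$ is a $2\varepsilon$-bump and $Z$ is a word of bounded length.

The class $\mathcal F_u$ is preserved by
$$(l\varepsilon)^{-1}\partial_1,\qquad(l\varepsilon)^{-1}\partial_2,\qquad(\varepsilon/M_3)\partial_3,\qquad\Theta.\tag{5.5}$$
To see this, write $t=t^l(\exp X)$. Then $\partial_at=it\sum_cm_{ca}(X)J_c$ and $J_3t=t\sum_c\tilde m_{c3}(X)J_c$, where the coefficient matrices are $(1-e^{-\operatorname{ad}X})/\operatorname{ad}X$ and $e^{-\operatorname{ad}X}$. Both have diagonal entries $1+O(r^2)$ and off-diagonal entries $O(r)$. Now substitute $J_{1,2}=l\varepsilon Z_{1,2}$ and $J_3=l+LZ_3$. For $\partial_3$, the term $il$ cancels against the derivative of $e^{-ilX_3}$, and the remaining terms have size $L+1/\varepsilon\asymp M_3/\varepsilon$. The other cases are immediate.

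For $F\in\mathcal F_u$ we have $(F,v)=(\Theta F,\Theta^{-1}v)$. So (5.4) gives
$$\|(F,v)\|_{L^2}\lesssim(\varepsilon/l)^{1/2}\|u\|\,\|\Theta^{-1}v\|.$$
By (5.5) the same bound holds for all the normalised derivatives of $(F,v)$.

Fix a radial $2\varepsilon$-bump $b$ equal to $1$ on $B_\varepsilon$, and put $f_{u,v}(X)=b(X)(t^l(\exp X)u,v)$. Modulation preserves the norm of $A(\mathbb R^3)$. So weighted Cauchy–Schwarz and Plancherel give, for $u$ in the range of $\Pi_L$,
$$\|f_{u,v}\|_A\lesssim\Big((l\varepsilon)^2\frac{M_3}\varepsilon\cdot\frac\varepsilon l\Big)^{1/2}\|u\|\,\|\Theta^{-1}v\|=(LM_3)^{1/2}\|u\|\,\|\Theta^{-1}v\|.$$

By rotation invariance this also holds for the conjugates $\Pi^g,\Theta_g$ of $\Pi_L,\Theta$ by $t^l(g)$. Put $c_L=\operatorname{rank}\Pi_L/d_l$, and let $u,v$ be arbitrary unit vectors. Schur's lemma gives
$$u=c_L^{-1}\!\int\Pi^gu\,dg,\qquad\int\|\Pi^gu\|^2dg=c_L,\qquad\int\|\Theta_g^{-1}v\|^2dg=\frac{\operatorname{Tr}\Theta^{-2}}{d_l}\lesssim c_L.$$
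Cauchy–Schwarz in $g$ now gives $\|f_{u,v}\|_A\lesssim(LM_3)^{1/2}$, as required.

### 5.5. The lower bound for $N_{\exp}$

Let $b(X)=b_*(X/\varepsilon)$, where $b_*\ne0$ is real, smooth and supported in a small ball about $(\frac12,0,\frac12)$. For $\nu\in\mathbb Z^3$ put
$$T_\nu=\varepsilon^{-3}\int b(X)e^{-i\nu\cdot X/\varepsilon}t^l(\exp X)\,dX,\qquad S_\nu=\Pi_{3L}T_\nu\Pi_L.$$
Every finite sum $k=\varepsilon^{-3}b\sum\theta_\nu e^{-i\nu\cdot X/\varepsilon}$ with $|\theta_\nu|\le1$ has $\|k\|_0\lesssim1$ on $\mathbb R^3$. Hence $N_{\exp}\gtrsim\sum_\nu|(T_\nu u,v)|$ for all unit vectors $u,v$.

Take for $u$ and $v$ independent normalised random sign vectors in the ranges of $\Pi_L$ and $\Pi_{3L}$. Khintchine's inequality, applied twice together with Minkowski's inequality, gives
$$N_{\exp}\gtrsim L^{-1}\sum_\nu\|S_\nu\|_{HS}.\tag{5.6}$$

Let $l-j\le L$ and $|X|\le\varepsilon$. The expectation of the nonnegative operator $l-J_3$ in the vector $t^l(\exp X)e_j$ is at most $l-j\cos\varepsilon\le3L/2$. By Markov's inequality, $\|\Pi_{3L}t^l(\exp X)e_j\|^2\ge\frac12$. Parseval's identity and (5.5) therefore give
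$$\sum_\nu\|S_\nu\|_{HS}^2\gtrsim L,\qquad\sum_\nu|\nu/\varepsilon-lY_3|^2\|S_\nu\|_{HS}^2\lesssim(l\varepsilon)^2L.$$
So for a large constant $C$, the indices with $|\nu/\varepsilon-lY_3|\le Cl\varepsilon$ contribute $\gtrsim L$ to the first sum.

For such an index, a rotation through an angle $O(\varepsilon)$ moves $\nu$ to the third axis. Lemma 7 then applies to $\varepsilon^3T_\nu$, with $\lambda=|\nu|/\varepsilon\asymp l$ and with the Haar density absorbed into $b$. Its first and third bounds give
$$\|S_\nu\|_{HS}^2\lesssim\min\big(L\cdot L^{-2},\ l^{3\gamma}\varepsilon^{-1}L^{-2}\big)\lesssim l^{3\gamma}(M_2M_3)^{-1}.$$
Thus $\sum\|S_\nu\|_{HS}\gtrsim L\,l^{-3\gamma/2}(M_2M_3)^{1/2}$. By (5.6), $N_{\exp}\succeq(M_2M_3)^{1/2}$. This completes the proofs of Proposition 6 and Theorem B. ∎

## 6. Proof of Theorem C

Necessity is clear. For sufficiency, the estimates below are uniform, so we may treat each $D_x^\beta k_x$ separately. Thus suppose that the diagonal entries of $\xi(u)^*\widehat{q^\alpha k}(\xi)\xi(u)$ are $O(\langle\xi\rangle^{m-\rho|\alpha|})$. We must show that $k\in\mathcal K^m(G)$.

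We first prove this with a loss. We then remove the loss using the highest-weight entry, which is Berezin's covariant symbol. Highest weight theory is also used in [F2] to relate local and global symbols.

**Step 1: a bound with loss.** Suppose that all diagonal entries of all the matrices $\xi(u)^*S\xi(u)$ have modulus at most $1$. Every $y\in G$ is conjugate into the maximal torus, so $|\operatorname{Tr}(S\xi(y))|\le d_\xi$. By Schur orthogonality,
$$\|S\|_{HS}^2=d_\xi\int|\operatorname{Tr}(S\xi(y))|^2dy\le d_\xi^3\lesssim\langle\xi\rangle^{2n}.$$
Hence $k\in\mathcal K^{m+n}(G)$. After discarding a smooth function, we may assume that $k$ has small support. By Proposition 3(a) and Lemma 4, $\tilde k=\log_*k\in\mathcal K^{m+n}(\mathfrak g)$.

**Step 2: highest-weight coefficients.** Let $\xi$ have highest weight $\mu$ and unit highest-weight vector $v$. Put $\lambda=\langle\mu\rangle\asymp\langle\xi\rangle$ and
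$$g_\mu(X)=e^{-i\mu\cdot X}(\xi(\exp X)v,v).$$
We claim that $g_\mu$ is $\lambda^{-1/2}$-smooth on a fixed ball about $0$.

First fix $\mu$, write $g=g_\mu$, and let $\mathfrak l=\{X:d\xi(X)v\in\mathbb Cv\}$. The component of $\xi(\exp X)v$ orthogonal to $v$ vanishes on $\mathfrak l$, and its differential at $0$ is injective on $\mathfrak l^\perp$. So $1-|g|^2\gtrsim\operatorname{dist}(X,\mathfrak l)^2$ near $0$. Duhamel's formula and the identity $(d\xi(Y)v,v)=i\mu\cdot Y$ show that $\nabla g=0$ on $\mathfrak l$. Hence $|\nabla g|^2\lesssim1-|g|^2$.

Consider a term of $\partial^\alpha(g^K)$ with $a$ factors differentiated once and $a'$ factors differentiated more than once. It is bounded by
$$CK^{a+a'}|g|^{K-a-a'}(1-|g|^2)^{a/2}\lesssim K^{a/2+a'}\le K^{|\alpha|/2}.$$

Subdivide the dominant cone into rational simplicial cones. This gives finitely many dominant weights $\mu_i$ such that every dominant weight is $\mu=\sum K_i\mu_i$ with integers $0\le K_i\lesssim\lambda$. A tensor product of highest-weight vectors is a highest-weight vector, so $g_\mu=\prod g_{\mu_i}^{K_i}$. The claim follows.

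**Step 3: removing the loss.** Suppose $\tilde k\in\mathcal K^{m'}(\mathfrak g)$, and put $m''=\max(m,m'-\rho+\frac12)$. Let $\eta=\operatorname{Ad}(u)\mu$ and $\Gamma(X)=\overline{g_\mu(\operatorname{Ad}(u)^{-1}X)}$. The hypothesis on the highest-weight entry says that
$$|\langle\tilde k,e^{-i\eta\cdot X}\Gamma\rangle|\lesssim\lambda^m.$$
By Step 2 and Taylor's formula, near the support of $\tilde k$ we have
$$\Gamma=1+\sum_{0<|\alpha|<I}c_\alpha X^\alpha+\lambda^{I/2}\sum_{|\alpha|=I}X^\alpha\Gamma_\alpha.$$
Here $|c_\alpha|\lesssim\lambda^{|\alpha|/2}$, and the $\Gamma_\alpha$ are $\lambda^{-1/2}$-smooth with fixed compact support.

The term with coefficient $c_\alpha$ contributes $O(\lambda^{m'-(\rho-1/2)|\alpha|})$. For the remainder, $|\widehat{\Gamma_\alpha}(\zeta)|\lesssim\langle\zeta/\sqrt\lambda\rangle^{-K}$ for every $K$. Convolving with $\widehat{X^\alpha\tilde k}$ shows that the remainder contributes $O(\lambda^{m'+n/2-(\rho-1/2)I})$. Taking $I$ large gives $|\widehat{\tilde k}(\eta)|\lesssim\langle\eta\rangle^{m''}$.

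Every point of $\mathfrak g$ is within bounded distance of some such $\eta$, and $|\nabla\widehat{\tilde k}(\eta)|\lesssim\langle\eta\rangle^{m'-\rho}$ everywhere. Therefore $\|\tilde k\|_{m''}\lesssim1$.

Applying the same argument to each $q^\alpha k$ bounds $\|(q^\alpha\circ\exp)\tilde k\|_{m''-\rho|\alpha|}$. As in Lemma 1, this gives $\tilde k\in\mathcal K^{m''}(\mathfrak g)$. Since $\rho>\frac12$, finitely many repetitions give $\tilde k\in\mathcal K^m(\mathfrak g)$. Proposition 3(a) and Lemma 4 then give $k\in\mathcal K^m(G)$.

**The formulation in [RT].** The three functions $q_+,q_-,q_0$ used there also vanish at $-e$. However, smoothness off the diagonal is assumed there. So we may first cut the kernel off near $e$, and the proof then applies unchanged.

The span of $q_+,q_-,q_0$ is invariant under conjugation, and $\sigma_{A_u}(x,l)=t^l(u)^*\sigma_A(xu^{-1},l)t^l(u)$. Consequently $t^l(u)^*(\triangle^\alpha D^\beta\sigma_A)(xu^{-1},l)t^l(u)$ is a linear combination, with bounded coefficients, of the matrices $\triangle^{\alpha'}D^{\beta'}\sigma_{A_u}(x,l)$ with $|\alpha'|=|\alpha|$ and $|\beta'|\le|\beta|$. Thus (1.1) for $i=j$ implies $A\in\Psi^m=\Psi^m_{\rm loc}$. ∎
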